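\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\operatorname{av}}
\newcommand{\pf}{\noindent\textsc{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Convex injectivity domains\\ and the rigidity of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ma--Trudinger--Wang condition forces the injectivity domains of a closed Riemannian manifold to be convex, as Villani conjectured. We consider the converse problem: what does this convexity imply by itself? We prove that a complete orientable surface with convex injectivity domains is a sphere, is a plane, or is flat. In particular, a two-torus with this property is flat, and no orientable surface of higher genus has it. In every dimension, a complete manifold with convex injectivity domains has finite topological type and at most two ends. These results do not come from a hidden curvature bound: there are analytic two-spheres with convex injectivity domains and points of arbitrarily negative curvature, and every germ of a metric occurs on a real projective space with convex injectivity domains.
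\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a complete Riemannian manifold. The velocities of the minimizing geodesics issued from a point $x$ form the closed star-shaped set
\[
D(x)=\{v\in T_xM:\ d(x,\exp_xv)=|v|\}.
\]
Its interior is the \emph{injectivity domain} of $x$, and its boundary is the tangent cut locus. This paper is about the condition
\begin{enumerate}
\item[{\bf (C)}] $D(x)$ is convex for every $x\in M$.
\end{enumerate}

Interest in {\bf (C)} comes from optimal transportation with cost $c=d^2/2$. Ma, Trudinger and Wang \cite{MTW} found a fourth-order condition on the cost that yields a priori estimates for optimal maps. Loeper \cite{Lo} proved that its weak form, which we call MTW, is necessary for their continuity. He interpreted it as the convexity of the sets of slopes with which a $c$-convex function can be supported. On a closed manifold, $D(x)$ is such a set: it belongs to the function $z\mapsto\max_y\{c(x,y)-c(z,y)\}$ at $z=x$. Villani conjectured that MTW implies {\bf (C)}. After the partial results \cite{LV,FGR}, this was recently proved in \cite{OA}.

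It is natural to ask how much of this implication can be reversed. MTW implies non-negative sectional curvature \cite{Lo}, and so brings with it all of comparison geometry. Condition {\bf (C)} concerns only the last instant at which a geodesic minimizes. The earlier works derive {\bf (C)} from other hypotheses or test it on examples. We know of none that gives a closed manifold on which no metric satisfies {\bf (C)}, or that decides whether {\bf (C)} allows negative curvature on a closed manifold.

We settle both points. First, {\bf (C)} is rigid:
\begin{quote}
\emph{a closed orientable surface of positive genus satisfies {\bf (C)} if and only if it is a flat torus.}
\end{quote}
This is a counterpart, for the cut locus, of Hopf's theorem on tori without conjugate points \cite{Ho}. The proof examines the face of $D(x)$ that corresponds to the antipode of $x$ on a shortest closed geodesic. Convexity of this face and stability of the geodesic give opposite inequalities for Jacobi fields. They are compatible only when the curvature vanishes along the geodesic. A quantitative version of this fact spreads the flatness to the whole surface.

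Second, in every dimension, {\bf (C)} can replace Toponogov's theorem in the basic topological statements about open manifolds.

Third, {\bf (C)} \emph{places no restriction on the local geometry}. Thus the converse of Villani's conjecture fails already at the level of sectional curvature. What survives on closed orientable surfaces is the topological restriction, together with its equality case.

Section 2 contains the definitions and the two ways in which convexity is used. The results are stated in Section 3, and each of the next three sections proves one theorem.

\section{Preliminaries}

\subsection{Notation}
Manifolds are smooth, connected, complete, without boundary and of dimension $n\ge2$. On a surface, $K$ is the Gauss curvature. The cut time is a continuous function on the unit tangent bundle, with values in $(0,\infty]$. Hence $D(x)$ is the closure of its interior, and {\bf (C)} is equivalent to the convexity of all injectivity domains. We call $D(x)$ \emph{strongly convex} if it is compact and convex, and its boundary is smooth with definite second fundamental form.

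The set
\[
\mathcal R(x)=\bigcap_{t>0}tD(x)
\]
consists of $0$ and the initial velocities of the rays issued from $x$. Under {\bf (C)} it is a closed convex cone.

\subsection{Critical points and shortest loops}
Following Grove and Shiohama \cite{GS}, a point $y\ne x$ is \emph{critical} for $x$ if every vector of $T_yM$ makes an angle at most $\pi/2$ with some minimizing geodesic from $y$ to $x$. A \emph{critical vector} is a vector $v\in D(x)$ such that $\exp_xv$ is critical for $x$. We use the following form of the isotopy lemma (see \cite{Ch}): if the critical points for some $x$ form a bounded set, then $M$ is homeomorphic to the interior of a compact manifold with boundary.

Given a homomorphism $\alpha:H_1(M;\mathbb Z)\to\mathbb Z/2$, we call a closed curve \emph{odd} if $\alpha$ does not vanish on it. The next lemma is classical, and its proof is recalled in the appendix.

\begin{lemma}\label{loops}
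\begin{enumerate}
\item A shortest odd closed curve $\gamma$, of length $2r$, is a simple closed geodesic. For every $a$, its two halves are the only minimizing geodesics between $\gamma(a)$ and $\gamma(a+r)$.
\item Let $G$ be a proper subgroup of $\pi_1(M,x)$. A shortest loop at $x$ whose class is not in $G$ is a geodesic loop. Its two halves, both run from $x$, are given by two distinct critical vectors of the same length.
\end{enumerate}
\end{lemma}

\subsection{Convexity at first and second order}

\begin{lemma}\label{first}
Suppose that $D(x)$ is convex, and let $v\in D(x)$ be a critical vector. Then
\[
\langle w,v\rangle\le|v|^2\quad\text{for all }w\in D(x),\qquad
\langle u,v\rangle\le0\quad\text{for all }u\in\mathcal R(x).
\]
\end{lemma}

\pf For $t\in[0,1]$ the vector $v_t=v+t(w-v)$ lies in $D(x)$, so $d(x,\exp_xv_t)=|v_t|$. Since $\exp_xv$ is critical, the first variation formula gives $d(x,\exp_xv_t)\le|v|+o(t)$ as $t\to0^+$. Therefore $\langle v,w-v\rangle\le0$. For the second inequality, take $w=tu$ and let $t\to\infty$. \qed

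Under non-negative curvature the same inequality follows from Toponogov's theorem, and it is Gromov's lemma on critical points \cite{Gr}.

Next, let $v_0\in D(x)$ be a vector near which $\exp_x$ is a local diffeomorphism. Suppose that near $\exp_xv_0$ we have $c(x,\cdot)=\min\{c_0,c_1\}$, where $c_0(\exp_xv)=|v|^2/2$ and $c_1$ is smooth. Near $v_0$ we then have $D(x)=\{\Psi\le0\}$, where
\[
\Psi(v)=(c_0-c_1)(\exp_xv)=|v|^2-(c_0+c_1)(\exp_xv).
\]
For $\eta\in T_xM$, let $\zeta$ and $Z$ be the velocity and the covariant acceleration at $t=0$ of the curve $\exp_x(v_0+t\eta)$. The chain rule gives, at $v_0$,
\begin{equation}\label{second}
D^2\Psi(\eta,\eta)=2|\eta|^2-(\nabla^2c_0+\nabla^2c_1)(\zeta,\zeta)-\langle\nabla c_0+\nabla c_1,Z\rangle .
\end{equation}
If $D(x)$ is convex, $\Psi(v_0)=0$ and $\nabla c_0\ne\nabla c_1$, then (\ref{second}) is non-negative whenever $\zeta\perp\nabla c_0-\nabla c_1$. The curvature of tangent cut loci of surfaces was studied earlier in \cite{FRV2}. The advantage of (\ref{second}) is that $Z$, which involves derivatives of the curvature, drops out when the two geodesics arrive from opposite directions.

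\subsection{Previous results}
Figalli, Rifford and Villani \cite{FRV1} proved that {\bf (C)} and MTW are both necessary for the continuity of optimal maps on a closed manifold, and that together they are sufficient on surfaces. Condition {\bf (C)} holds on flat manifolds, on $C^4$ perturbations of the round sphere \cite{FRV3}, and on biquotients of compact Lie groups with bi-invariant metrics \cite{LPZ}. It holds on an oblate ellipsoid of revolution exactly when the ratio of the axes is at least $1/\sqrt3$ \cite{BCR}. All these examples have non-negative curvature. Among open manifolds, {\bf (C)} holds trivially on simply connected ones without conjugate points.

We shall use the following theorem only to interpret our examples.

\begin{theo}[Loeper \cite{Lo}]\label{loeper}
If a closed manifold has a plane of negative sectional curvature, then it violates MTW, and it carries smooth positive densities whose optimal map for the cost $d^2/2$ is discontinuous.
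\end{theo}

\section{Results}

We address three questions.
\begin{enumerate}
\item Which surfaces carry a metric satisfying {\bf (C)}, and when is that metric rigid?
\item What does {\bf (C)} imply for the topology of an open manifold?
\item Does {\bf (C)} imply MTW, or at least a lower bound on the curvature?
\end{enumerate}

\subsection{Rigidity of orientable surfaces}
{\it Answer to question 1 in the orientable case: apart from the sphere and the plane, only flat surfaces satisfy {\bf (C)}.}

\begin{theo}\label{main}
Let $M$ be a complete orientable surface satisfying {\bf (C)}. Then $M$ is diffeomorphic to $\mathbb S^2$, or is diffeomorphic to $\R^2$, or is a flat cylinder or a flat torus.
\end{theo}

\begin{cor}
A metric on the two-torus has convex injectivity domains if and only if it is flat. Every complete metric on an orientable surface of genus at least two has a non-convex injectivity domain.
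\end{cor}

\textsc{Remark.} All four cases of the theorem occur. The curvature need not be non-negative in the first two, as shown by Theorem \ref{flex} and by the hyperbolic plane.

\subsection{Open manifolds}
{\it Answer to question 2: finiteness and topological splitting hold as they do in non-negative curvature} (compare \cite{Gr,CG}).

\begin{theo}\label{open}
Let $M$ be a complete non-compact manifold satisfying {\bf (C)}.
\begin{enumerate}
\item $M$ is homeomorphic to the interior of a compact manifold with boundary.
\item $M$ has at most two ends. If it has two, then every cone $\mathcal R(x)$ is a one-dimensional subspace, exactly one line passes through each point, and $M$ is diffeomorphic to $N\times\R$ with $N$ closed.
\item If $M$ is a non-orientable surface, it is a M\"obius band.
\end{enumerate}
\end{theo}

\subsection{Absence of local restrictions}
{\it Answer to question 3: it implies neither.}

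\begin{theo}\label{flex}
\begin{enumerate}
\item For every $A>0$ there is a real analytic metric on $\mathbb S^2$ for which all the sets $D(x)$ are strongly convex and $K=1-2A$ at some point.
\item Every point of every $n$-dimensional Riemannian manifold has a neighborhood that is isometric to an open subset of $(\R P^n,g)$, for some smooth metric $g$ whose sets $D(x)$ are all strongly convex.
\end{enumerate}
\end{theo}

By Theorem \ref{loeper}, in every dimension there are thus closed manifolds with strongly convex injectivity domains on which MTW fails and optimal maps can be discontinuous.

\medskip
\textsc{Remark on what remains open.} We do not classify the closed non-orientable surfaces that satisfy {\bf (C)}. We also do not know whether Theorem \ref{main} extends to tori of dimension $n\ge3$, or whether the splitting in Theorem \ref{open} is isometric when $n\ge 3$.

\section{Proof of Theorem \ref{main}}

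The theorem will follow from the next proposition.

\begin{prop}\label{rigid}
Let $M$ be an orientable surface satisfying {\bf (C)}. Suppose that for some homomorphism $\alpha$ there is a shortest odd closed curve. Then $M$ is flat.
\end{prop}

\subsection{Sketch of the proof}
Let $\gamma$ be a shortest odd closed curve, of length $L$. In Part I we show that a certain expression in the Jacobi fields of a stable closed geodesic is, on average, at least its Euclidean value. The excess controls the second variation of length. In Part II we show that convexity bounds the same expression from above by its Euclidean value. Hence $K=0$ along $\gamma$.

For geodesic loops close to $\gamma$, the upper bound holds with an error proportional to the angle at the corner. This angle is comparable to the derivative of the length $\ell$ of the loop. In Part III we deduce that $\ell''\le C|\ell'|$, which forces $\ell$ to be constant near its minimum. The shortest odd curves therefore fill an open and closed set.

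\subsection{Part I. An inequality for Hill's equation}
Let $k$ be a bounded measurable function of period $L=2r$, and consider
\begin{equation}\label{hill}
y''+ky=0 .
\end{equation}
Let $f(a,\cdot)$ be the solution with $f(a,a)=0$ and $\partial_bf(a,a)=1$. We assume that
\begin{equation}\label{disc}
f(a,b)>0\quad\text{whenever }0<b-a\le L .
\end{equation}
Let $\Delta$ be the trace of the monodromy matrix of (\ref{hill}). The solution $\varphi$ with $\varphi(0)=\varphi(L)=1$ satisfies
\begin{equation}\label{trace}
\int_0^L(\varphi'^2-k\varphi^2)=\varphi'(L)-\varphi'(0)=\frac{\Delta-2}{f(0,L)} .
\end{equation}
To see this, write $\varphi$ in the standard basis of solutions and use that their Wronskian is $1$.

Define the $L$-periodic functions
\[
F(a)=f(a,a+r),\qquad
S(a)=\partial_b\big[\log f(a,b)-\log f(b,a+L)\big]\Big|_{b=a+r}.
\]
When $k=0$ we have $SF^2=L$. We write $\av$ for the average over a period. Applying Jensen's inequality to Jacobi fields on sliding intervals, as we do now, is a device that goes back to Berger and Kazdan \cite[Appendices D, E]{Be}.

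\begin{lemma}\label{jensen}
Assume (\ref{disc}), and suppose that $\Delta=2\cosh\lambda$ with $\lambda\ge0$. Then $S>0$ and
\[
\av\log\frac{SF^2}{L}\ \ge\ \log\Lambda,\qquad\text{where }\Lambda=\frac{\sinh(\lambda/2)}{\lambda/2}\ge1 .
\]
If the left-hand side is at most $0$, then $k=0$ almost everywhere.
\end{lemma}

\pf There is a non-zero real solution with $y(t+L)=e^\lambda y(t)$. A zero of $y$ at $a$ would give another at $a+L$, contrary to (\ref{disc}). So we may write $y=\exp(\lambda t/L+p(t))$ with $p$ periodic. Differentiating the formula
\[
f(a,b)=y(a)y(b)\int_a^by^{-2},
\]
we find
\[
S(a)=\frac{y(a)}{y(a+r)F(a)}+\frac{y(a+L)}{y(a+r)F(a+r)} .
\]
The inequality between the arithmetic and geometric means gives
\[
\log S(a)\ge\log2+p(a)-p(a+r)-\tfrac12\log F(a)-\tfrac12\log F(a+r).
\]
Hence $\av\log S\ge\log2-\av\log F$, that is,
\begin{equation}\label{step}
\av\log\frac{SF^2}{L}\ge\av\log\frac Fr .
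\end{equation}
Let $\omega$ be the probability measure $(r\Lambda)^{-1}e^{\lambda(r-2t)/L}\,dt$ on $[0,r]$. By Jensen's inequality,
\begin{align*}
\log\frac{F(a)}r&=\log\Lambda+p(a)+p(a+r)+\log\int e^{-2p(a+t)}\,d\omega(t)\\
&\ge\log\Lambda+p(a)+p(a+r)-2\int p(a+t)\,d\omega(t).
\end{align*}
The terms containing $p$ in the last line average to zero. With (\ref{step}), this proves the inequality.

If its left-hand side is at most $0$, then $\lambda=0$ and equality holds in Jensen's inequality for every $a$. Thus $p$ is constant, $y$ is constant, and $k=0$ almost everywhere. \qed

From now on $M$ is as in Proposition \ref{rigid}, and $\gamma:\R\to M$ is a shortest odd closed curve, parametrized by arc length, with period $L=2r$.

\begin{lemma}\label{stable}
The function $k=K\circ\gamma$ satisfies (\ref{disc}), and $\Delta\ge2$.
\end{lemma}

\pf Since $M$ is orientable, $\gamma$ has a periodic unit normal. It is shortest in its free homotopy class, so the form $Q(\varphi)=\int_0^L(\varphi'^2-k\varphi^2)$ is non-negative on periodic Lipschitz functions.

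Suppose that the first zero $b>a$ of $f(a,\cdot)$ satisfies $b\le a+L$. Let $\varphi$ be the periodic function equal to $f(a,\cdot)$ on $[a,b]$ and to $0$ on $[b,a+L]$. Then $Q(\varphi)=0$, so $\varphi$ minimizes $Q$ and is a $C^1$ solution of (\ref{hill}). This is impossible, because $\varphi'(a^+)=1$ and $\varphi'(a^-)\le0$. This proves (\ref{disc}), and (\ref{trace}) then gives $\Delta\ge2$. \qed

\subsection{Part II. The inequality given by convexity}
By Lemma \ref{loops}, the pairs $(\gamma(a),\gamma(a+r))$ form an embedded circle $\Gamma\subset M\times M$. By Lemma \ref{stable}, their endpoints are not conjugate along either half of $\gamma$. So on a neighborhood $U$ of $\Gamma$ there are two geodesics depending smoothly on $(x,y)$:
\begin{itemize}
\item $\sigma_0$ goes from $x$ to $y$, and is close to $\gamma|_{[a,a+r]}$;
\item $\sigma_1$ goes from $y$ to $x$, and is close to $\gamma|_{[a+r,a+L]}$.
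\end{itemize}
Let $d_0$ and $d_1$ be their lengths. By Lemma \ref{loops} and compactness, we can shrink $U$ so that $d=\min\{d_0,d_1\}$ on $U$.

We define the following smooth objects on $U$. Let $h_i$ be the Laplacian of $d_i$ in the variable $y$. Let $J$ be the final value of the solution of Jacobi's scalar equation along $\sigma_0$ with initial value $0$ and initial derivative $1$. Finally, let
\[
e=\nabla_yd_0+\nabla_yd_1 .
\]
At the point $(\gamma(a),\gamma(a+r))$ we have $e=0$, $J=F(a)$ and $h_0+h_1=S(a)$, where $F$ and $S$ are formed with $k=K\circ\gamma$.

\begin{lemma}\label{face}
There is a constant $C$ such that, on a neighborhood of $\Gamma$,
\[
(h_0+h_1)J^2\le2d_0+C\big(|e|+|d_0-d_1|\big).
\]
\end{lemma}

\pf Suppose first that $d_0=d_1=\rho$ at $(x,y)$. We use (\ref{second}) with $c_i=d_i(x,\cdot)^2/2$, where $v_0$ is the vector of length $\rho$ tangent to $\sigma_0$ at $x$.

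Choose a unit vector $\zeta\perp\nabla_yd_0-\nabla_yd_1$. Then $\langle\zeta,\nabla_yd_i\rangle=\frac12\langle\zeta,e\rangle$ for $i=0,1$. The Hessian of $c_i$ has eigenvalue $1$ along $\nabla_yd_i$ and eigenvalue $\rho h_i$ in the orthogonal direction. The differential of $\exp_x$ at $v_0$ preserves length in the radial direction and multiplies it by $J/\rho$ in the orthogonal one. Consequently
\[
(\nabla^2c_0+\nabla^2c_1)(\zeta,\zeta)=\rho(h_0+h_1)+O(|e|),\qquad
|\eta|^2=\frac{\rho^2}{J^2}+O(|e|).
\]
Moreover $\nabla c_0+\nabla c_1=\rho e$, and $Z$ is bounded. Since (\ref{second}) is non-negative, we obtain $(h_0+h_1)J^2\le2\rho+C|e|$.

The gradient of $d_0-d_1$ does not vanish on $\Gamma$. Every point near $\Gamma$ is therefore within $C|d_0-d_1|$ of the hypersurface $\{d_0=d_1\}$. All the functions in the inequality are Lipschitz, so the general case follows. \qed

On $\Gamma$ the lemma says that $SF^2\le L$. Lemmas \ref{jensen} and \ref{stable} now give
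\begin{equation}\label{zero}
K=0\quad\text{along every shortest odd closed curve.}
\end{equation}

\subsection{Part III. Propagation}
Let $s\mapsto x_s$ be a unit speed geodesic orthogonal to $\gamma$ at $x_0=\gamma(0)$. Since $f(0,L)\ne0$, for small $s$ there is a smooth family of unit speed geodesics $\gamma_s:\R\to M$, and a smooth function $\ell(s)$, such that
\[
\gamma_s(0)=\gamma_s(\ell(s))=x_s,\qquad\gamma_0=\gamma,\qquad\ell(0)=L .
\]
The loops $\gamma_s|_{[0,\ell(s)]}$ are odd, so $\ell(s)\ge L$.

\begin{lemma}\label{spread}
For small $s$ we have $\ell(s)=L$.
\end{lemma}

\pf We write $\ell=\ell(s)$ and $\eps=|\gamma_s'(\ell)-\gamma_s'(0)|$. All constants below are independent of $s$.

\emph{First variation.} We have $\ell'(s)=\langle\gamma_s'(\ell)-\gamma_s'(0),\dot x_s\rangle$. The difference $\gamma_s'(\ell)-\gamma_s'(0)$ is orthogonal to the sum $\gamma_s'(\ell)+\gamma_s'(0)$, and this sum is almost orthogonal to $\dot x_s$. Since $M$ is a surface, it follows that for small $s$
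\begin{equation}\label{angle}
\eps\le2|\ell'(s)| .
\end{equation}

\emph{Second variation.} Let $k_s$ be the $\ell$-periodic function equal to $K\circ\gamma_s$ on $[0,\ell)$. Let $f_s,F_s,S_s,\Delta_s$ be the corresponding objects of Part I. By continuity, (\ref{disc}) holds for $k_s$ and the period $\ell$ when $s$ is small.

Let $\varphi$ be the normal component of the variation field of the loops. It solves Jacobi's equation, and $|\varphi(\ell)-\varphi(0)|\le\eps$. As $x_s$ is a geodesic, the second variation formula has no boundary term. Using (\ref{trace}), we obtain
\begin{equation}\label{var}
\ell''(s)=\int_0^\ell(\varphi'^2-k_s\varphi^2)=\varphi(0)^2\,\frac{\Delta_s-2}{f_s(0,\ell)}+O(\eps).
\end{equation}

\emph{Use of convexity.} The geodesic flow is locally Lipschitz. Hence $d(\gamma_s(t+\ell),\gamma_s(t))\le C\eps$ for $t\in[0,\ell]$, and
\begin{equation}\label{close}
|K\circ\gamma_s-k_s|\le C\eps\quad\text{on }[0,2\ell].
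\end{equation}
For $a\in[0,\ell]$, put
\[
x=\gamma_s(a),\qquad y=\gamma_s(a+\ell/2),\qquad\tilde x=\gamma_s(a+\ell).
\]
The pairs $(x,y)$ and $(\tilde x,y)$ are close to $\Gamma$ and within $C\eps$ of each other. The geodesic $\sigma_0$ of $(x,y)$ and the geodesic $\sigma_1$ of $(\tilde x,y)$ are consecutive arcs of $\gamma_s$. Therefore
\[
d_0(x,y)=d_1(\tilde x,y)=\ell/2,\qquad\nabla_yd_0(x,y)=-\nabla_yd_1(\tilde x,y).
\]
It follows that $|e|+|d_0-d_1|\le C\eps$ at $(x,y)$.

The numbers $J(x,y)$, $h_0(x,y)$ and $h_1(\tilde x,y)$ are computed from Jacobi's equation along $\gamma_s|_{[a,a+\ell]}$. By (\ref{close}), and since $h_1(x,y)=h_1(\tilde x,y)+O(\eps)$, we have at $(x,y)$
\[
J=F_s(a)+O(\eps),\qquad h_0+h_1=S_s(a)+O(\eps).
\]
Lemma \ref{face} therefore gives $S_sF_s^2\le\ell(1+C\eps)$ for every $a$.

Suppose that $\Delta_s=2\cosh\lambda>2$. Lemma \ref{jensen} yields $\log\Lambda\le C\eps$. As $\lambda$ is bounded, this implies $\lambda^2\le C\eps$. Thus $\Delta_s-2\le C\eps$, and this is also true when $\Delta_s\le2$.

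\emph{Conclusion.} Combining this bound with (\ref{var}) and (\ref{angle}), we get
\[
\ell''(s)\le C|\ell'(s)| .
\]
Since $\ell'(0)=0$, Gronwall's lemma gives $\ell'\le0$ for $s\ge0$ and $\ell'\ge0$ for $s\le0$. So $\ell\le L$, and equality holds. \qed

\paragraph{Proof of Proposition \ref{rigid}.}
Let $X$ be the union of all shortest odd closed curves. It is non-empty, and it is closed by the Arzel\`a--Ascoli theorem. Any point of $X$ can be taken as $\gamma(0)$ above. By Lemma \ref{spread}, the nearby loops $\gamma_s$ are then shortest odd closed curves. The map $(s,t)\mapsto\gamma_s(t)$ is a local diffeomorphism at $(0,0)$, so $X$ is open. Hence $X=M$, and $M$ is flat by (\ref{zero}). \qed

\paragraph{Proof of Theorem \ref{main}.}
Suppose first that $M$ has positive genus. Let $\alpha$ be the intersection number modulo $2$ with a non-separating simple closed curve. Odd curves exist, and they all meet this compact curve, so there is a shortest one. By Proposition \ref{rigid}, $M$ is flat, and hence is a torus.

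Suppose now that $M$ has genus zero. We use Theorem \ref{open}, whose proof is independent of this section. It shows that $M$ is a sphere, a plane or a cylinder. In the last case, let $\alpha$ be the non-zero homomorphism, and let $\delta(x)$ be the length of a shortest odd loop at $x$.

By Lemma \ref{loops}, this loop is given by two distinct critical vectors of the same length. By Lemma \ref{first}, both are orthogonal to the line $\mathcal R(x)$. They are therefore opposite, and the loop is a closed geodesic. The first variation formula gives $\delta(x')\le\delta(x)+o(d(x,x'))$ for every $x$. The Lipschitz function $\delta$ thus has zero gradient almost everywhere, and is constant. So shortest odd closed curves exist, and Proposition \ref{rigid} applies. \qed

\section{Proof of Theorem \ref{open}}

\subsection{Finite topological type}
Fix $x$. If its critical points were unbounded, there would be critical vectors $v_1,v_2,\dots$ with $|v_{j+1}|\ge2|v_j|$. For $i<j$, Lemma \ref{first} gives
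\[
\langle v_j,v_i\rangle\le|v_i|^2\le\tfrac12|v_i||v_j| .
\]
Infinitely many directions would then make pairwise angles of at least $\pi/3$, which is impossible. The isotopy lemma gives the first assertion.

\subsection{Ends}
Let $B$ be a closed ball centered at $x$. After leaving $B$, a ray from $x$ stays in one component of $M\setminus B$. This component is a locally constant function of the direction of the ray. Every unbounded component is reached in this way, as one sees by taking a limit of minimizing geodesics.

It follows that the set of unit vectors in $\mathcal R(x)$ has at least as many components as $M$ has ends. A convex cone meets the unit sphere in a connected set, unless the cone is a one-dimensional subspace. So $M$ has at most two ends.

Assume that there are two ends, $E_+$ and $E_-$. Then $\mathcal R(x)=\R u(x)$ for every $x$, where the unit vector $u(x)$ defines a ray to $E_+$ and $-u(x)$ defines a ray to $E_-$. A limit of rays to $E_+$ is a ray to $E_+$, so $u$ is continuous.

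Let $\gamma_x(t)=\exp_x(tu(x))$. For $s>0$, the curve $t\mapsto\gamma_x(-s-t)$ is a ray to $E_-$, so $u(\gamma_x(-s))=\gamma_x'(-s)$. Therefore $\gamma_x|_{[-s,\infty)}$ is a ray for every $s$, and $\gamma_x$ is a line. It is the only line through $x$.

Let $b(y)=\lim_{t\to\infty}(t-d(y,\gamma_o(t)))$, for some fixed $o\in M$. Every ray asymptotic to $\gamma_o$ goes to $E_+$, so it is part of one of the lines $\gamma_x$. Hence
\[
b(\gamma_x(t))=b(x)+t\quad\text{for all }x\text{ and }t .
\]
Since $b$ is $1$-Lipschitz, $\nabla b=u$ wherever $b$ is differentiable. Thus $b$ is $C^1$ and $|\nabla b|=1$.

All the lines $\gamma_x$ meet a fixed compact set $P$ that separates the two ends. So $|b(x)|\ge d(x,P)-\max_P|b|$, and $b$ is proper. Choose a smooth function $\tilde b$ with $|\tilde b-b|<1$ and $|\nabla\tilde b-\nabla b|<1/2$. It is a proper submersion onto $\R$, and Ehresmann's theorem gives the second assertion.

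\subsection{Non-orientable open surfaces}
Let the odd curves be the one-sided ones. By the first assertion they all meet a fixed compact set. So there is a shortest one, $\gamma$, of length $L=2r$. Let $N(t)$ be a continuous unit normal along $\gamma$, so that $N(t+L)=-N(t)$.

By Lemma \ref{loops}, both vectors $\pm r\gamma'(t)$ are critical. By Lemma \ref{first}, every ray from $\gamma(t)$ is then orthogonal to $\gamma$. The closed sets
\[
A_\pm=\{t:\ \pm N(t)\in\mathcal R(\gamma(t))\}
\]
therefore cover $\R$. They are translates of each other by $L$, so both are non-empty and they intersect.

Take $t\in A_+\cap A_-$ and $x=\gamma(t)$. By Lemma \ref{first}, every critical vector at $x$ is tangent to $\gamma$. Suppose that $\gamma$ does not generate $\pi_1(M,x)$. By Lemma \ref{loops}, a shortest loop outside the subgroup that it generates is a geodesic loop starting tangentially to $\gamma$. As $\gamma$ is simple, this loop is a power of $\gamma$, a contradiction. So $\pi_1(M)$ is cyclic, and $M$ is a M\"obius band. \qed

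\section{Proof of Theorem \ref{flex}}

\subsection{Spheres of revolution}
We use the half period function, as in \cite{BCST,BCR}. Fix $A>0$. For small $a>0$, put $\beta=Aa^2<1$ and consider, in colatitude $u$ and longitude $\phi$, the metric
\[
g=h(m)^2du^2+m^2d\phi^2,\qquad m=\sin u,\qquad h(m)=1-\frac{\beta m^2}{m^2+a^2} .
\]
It differs from the round metric by $m^{-2}(h^2-1)(d\cos u)^2$, so it is analytic on $\mathbb S^2$. Its curvature is
\[
K=\frac1{h^2}+\frac{(1-m^2)h'}{mh^3},
\]
which equals $1-2A$ at the poles.

Along a unit speed geodesic, $\nu=m^2\dot\phi$ is constant. In the time $\tau$ given by $dt=h\,d\tau$, the function $u$ is the colatitude along a round great circle. After a shift of $\tau$,
\[
\cos u=\sqrt{1-\nu^2}\,\cos\tau,\qquad m^2=\sin^2\tau+\nu^2\cos^2\tau,\qquad\frac{d\phi}{d\tau}=\frac{h\nu}{m^2} .
\]
Let $0<\nu\le1$. When $\tau$ increases by $\pi$, the colatitude $u$ becomes $\pi-u$, while $t$ and $\phi$ increase respectively by
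\[
T(\nu)=\pi\Big(1-\beta+\frac{\beta a^2}{\sqrt{(1+a^2)(\nu^2+a^2)}}\Big),\qquad
\Phi(\nu)=\pi\Big(1-\frac{\beta\nu}{\sqrt{(1+a^2)(\nu^2+a^2)}}\Big).
\]
The function $\Phi$ is strictly decreasing, with values in $(0,\pi)$. The formula for $T$ defines a smooth even function on $[-1,1]$.

\begin{lemma}\label{cut}
The cut time of a unit vector with Clairaut constant $\nu$ is $T(\nu)$.
\end{lemma}

\pf By symmetry and by continuity of the cut time, it suffices to consider a base point $x=(u_0,0)$ with $0<u_0<\pi/2$, and a constant $0<\nu<m_0=\sin u_0$. Two distinct geodesics with constant $\nu$ leave $x$, and both reach $y=(\pi-u_0,\Phi(\nu))$ at time $T(\nu)$. So the cut time is at most $T(\nu)$. By continuity, this bound holds for all unit vectors at $x$.

Let $\sigma$ be a minimizing geodesic from $x$ to $y$, with constant $\nu'$. It is not a meridian. It cannot cross the meridian opposite to $x$, where it would meet its mirror image. Hence $0<\nu'\le m_0$, and the longitude increases along $\sigma$ by exactly $\Phi(\nu)$. By the bound just proved, $\tau$ increases along $\sigma$ by at most $\pi$.

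If this increase were less than $\pi$, then $u$ would grow monotonically from $u_0$ to $\pi-u_0$. The increase in longitude would then be
\[
\int_{u_0}^{\pi-u_0}\frac{h\,\nu'\,du}{m\sqrt{m^2-\nu'^2}}\ \le\ \int_{u_0}^{\pi-u_0}\frac{h\,m_0\,du}{m\sqrt{m^2-m_0^2}}=\Phi(m_0)<\Phi(\nu),
\]
a contradiction. So $\tau$ increases by $\pi$, and $\Phi(\nu')=\Phi(\nu)$. Thus $\nu'=\nu$ and $d(x,y)=T(\nu)$. \qed

In polar coordinates $(\rho,\psi)$ on $T_x\mathbb S^2$, with $\psi$ measured from the meridian, the boundary of $D(x)$ is therefore the curve $\rho(\psi)=T(m_0\sin\psi)$. Here $m_0\in[0,1]$ is the value of $m$ at $x$. Since
\[
T(\nu)=\pi(1-Aa^2)+\frac{\pi Aa^3}{\sqrt{1+a^2}}\big(1+(\nu/a)^2\big)^{-1/2},
\]
we have $\|T-\pi\|_{C^2[-1,1]}=O(a)$. For small $a$ it follows that $\rho^2+2\rho'^2-\rho\rho''>0$ for all $x$ and $\psi$. This proves the first assertion.

\subsection{Projective spaces}
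Let $g_*$ be the given metric, and let $g_0$ be the metric of curvature $1$ on $\R P^n$. In normal coordinates $z$, both are of the form $\delta_{ij}+O(|z|^2)$. Let $\chi$ be a smooth cutoff equal to $1$ near $0$ and supported in the unit ball, and put
\[
g_a=g_0+\chi(z/a)(g_*-g_0).
\]
This metric equals $g_*$ near $z=0$, and
\begin{equation}\label{bump}
|\partial^j(g_a-g_0)|\le Ca^{2-j}\qquad(0\le j\le3).
\end{equation}
We lift $g_a$ to $\mathbb S^n$, where the antipodal map is an isometry. The following lemma is proved in the appendix.

\begin{lemma}\label{conv}
As $a\to0$, the unit speed geodesics of $g_a$, their Jacobi fields and the first derivatives of both converge to the round ones, uniformly on $[0,2]$ and for bounded initial data. The accelerations $Z$ of the curves $\exp_x(v+t\eta)$ at $t=0$ remain bounded for $|v|\le2$ and $|\eta|\le1$.
\end{lemma}

In particular, on the ball $|v|\le2$ the maps $\exp_x$ converge in $C^1$ to an embedding, uniformly in $x$. For small $a$ they are embeddings, and so $d(x,\exp_xv)=|v|$ on $\mathbb S^n$ whenever $|v|<2$. The diameter of the quotient tends to $\pi/2$. Hence the set $D$ of the projective space at the point $\pm x$ is
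\[
D=\{v:\ |v|<2,\ |v|\le d(-x,\exp_xv)\}.
\]
Since $d(-x,\exp_xv)\to\pi-|v|$ uniformly, $\partial D$ lies in an arbitrarily thin shell around $|v|=\pi/2$.

In this shell we apply (\ref{second}) with $c_0=c(x,\cdot)$ and $c_1=c(-x,\cdot)$, which are smooth there. The function $\Psi$ converges in $C^1$ to $\pi|v|-\pi^2/2$, so $\partial D$ is a smooth radial graph. Uniformly on $\partial D$, as $a\to0$:
\begin{itemize}
\item $\nabla c_0+\nabla c_1$ tends to $0$, while $Z$ remains bounded;
\item $\nabla^2c_0$ and $\nabla^2c_1$ tend to the projection onto the radial direction, because $\cot(\pi/2)=0$;
\item if $\eta$ is a unit vector tangent to $\partial D$, then $\zeta$ is bounded and its radial component tends to $0$.
\end{itemize}
Therefore $D^2\Psi(\eta,\eta)=2+o(1)$ for unit vectors tangent to $\partial D$, uniformly in $x$. For small $a$, the compact connected set $D$ is locally convex, hence convex, and its boundary has definite second fundamental form. \qed

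\section{Appendix}

\paragraph{Proof of Lemma \ref{loops}.}
A shortest odd closed curve $\gamma$ is shortest in its free homotopy class, so it is a closed geodesic. If it were not simple, it would split into two shorter loops, one of which would be odd.

Let $\sigma$ be a minimizing geodesic from $\gamma(a)$ to $\gamma(a+r)$. One of the two closed curves formed by $\sigma$ and a half of $\gamma$ is odd, and its length is at most $2r$. It is therefore a closed geodesic of length $2r$ that contains a half of $\gamma$. So $\sigma$ is the other half.

In the second statement, the loop is shortest in its based homotopy class, so it is a geodesic loop. Suppose that a path shorter than its halves joined $x$ to its midpoint. This path would split the loop into a product of two shorter loops, and both would belong to $G$, which is impossible. So both halves are minimizing. They leave the midpoint in opposite directions. Hence the midpoint is critical, and the two halves are distinct. \qed

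\paragraph{Proof of Lemma \ref{conv}.}
By (\ref{bump}), the Christoffel symbols of $g_a$ converge uniformly to those of $g_0$. Gronwall's lemma gives the convergence of geodesics and of parallel frames.

The curvature tensor of $g_a$ is round outside the two balls $\{|z|\le a\}$. Inside them, $|R|\le C$ and $|\nabla R|\le C/a$. On a coordinate ball of fixed small radius, $|z|^2$ is uniformly convex along unit speed geodesics. A geodesic of length $2$ therefore spends a time at most $Ca$ in the two small balls. So the coefficients of Jacobi's equation in a parallel frame converge in $L^1$, and Jacobi fields converge in $C^1$.

Finally, $Z$ is the value at time $1$ of the second variation field of a family of geodesics. This field has zero initial data and solves an inhomogeneous Jacobi equation. Its source term is quadratic in the first variation field and its derivative, with coefficients bounded by $C(|R|+|\nabla R|)$. The integral of $|R|+|\nabla R|$ along the geodesic is bounded independently of $a$, and hence so is $Z$. \qed

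\begin{thebibliography}{99}
\bibitem{Be} A.~L. Besse, \emph{Manifolds all of whose geodesics are closed}, Springer, 1978.
\bibitem{BCR} B. Bonnard, J.-B. Caillau, L. Rifford, Convexity of injectivity domains on the ellipsoid of revolution: the oblate case, \emph{C. R. Math. Acad. Sci. Paris} 348 (2010).
\bibitem{BCST} B. Bonnard, J.-B. Caillau, R. Sinclair, M. Tanaka, Conjugate and cut loci of a two-sphere of revolution with application to optimal control, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009).
\bibitem{Ch} J. Cheeger, Critical points of distance functions and applications to geometry, in \emph{Lecture Notes in Math.} 1504, Springer, 1991.
\bibitem{CG} J. Cheeger, D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, \emph{J. Differential Geom.} 6 (1971).
\bibitem{FGR} A. Figalli, T. Gallou\"et, L. Rifford, On the convexity of injectivity domains on nonfocal manifolds, \emph{SIAM J. Math. Anal.} 47 (2015).
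\bibitem{FRV1} A. Figalli, L. Rifford, C. Villani, Necessary and sufficient conditions for continuity of optimal transport maps on Riemannian manifolds, \emph{Tohoku Math. J.} 63 (2011).
\bibitem{FRV2} A. Figalli, L. Rifford, C. Villani, Tangent cut loci on surfaces, \emph{Differential Geom. Appl.} 29 (2011).
\bibitem{FRV3} A. Figalli, L. Rifford, C. Villani, Nearly round spheres look convex, \emph{Amer. J. Math.} 134 (2012).
\bibitem{Gr} M. Gromov, Curvature, diameter and Betti numbers, \emph{Comment. Math. Helv.} 56 (1981).
\bibitem{GS} K. Grove, K. Shiohama, A generalized sphere theorem, \emph{Ann. of Math.} 106 (1977).
\bibitem{Ho} E. Hopf, Closed surfaces without conjugate points, \emph{Proc. Nat. Acad. Sci. USA} 34 (1948).
\bibitem{LPZ} N. Lebedeva, A. Petrunin, V. Zolotov, Bipolar comparison, \emph{Geom. Funct. Anal.} 29 (2019).
\bibitem{Lo} G. Loeper, On the regularity of solutions of optimal transportation problems, \emph{Acta Math.} 202 (2009).
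\bibitem{LV} G. Loeper, C. Villani, Regularity of optimal transport in curved geometry: the nonfocal case, \emph{Duke Math. J.} 151 (2010).
\bibitem{MTW} X.-N. Ma, N.~S. Trudinger, X.-J. Wang, Regularity of potential functions of the optimal transportation problem, \emph{Arch. Ration. Mech. Anal.} 177 (2005).
\bibitem{OA} OpenAI, Global support and convex injectivity domains under weak MTW, preprint, September 2026, github.com/openai/math.
\end{thebibliography}

\end{document}
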